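\documentclass[11pt,aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage[english]{babel}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Which future singularities are compatible with the approach to
thermodynamic equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the strength of three examples, Pav\'on and Zimdahl conjectured that a
Friedmann-Lema\^{\i}tre-Robertson-Walker universe heading for a singularity
cannot approach thermodynamic equilibrium. We settle this conjecture. For any
perfect fluid and any spatial curvature we classify the ends that can be
reached with increasing and concave total entropy. Exactly two kinds can be
singular: a coasting big crunch, and a phantom sudden singularity at which the
fluid entropy is $-2/3$ of the horizon entropy. Both occur, so the conjecture
is false as stated. It is true whenever the fluid entropy is positive and obeys
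the holographic bound. We also find the single temperature at which viscosity
spoils this result at a finite time, characterize the horizon entropies for
which expansion toward equilibrium keeps the curvature bounded, and extend the
result to axisymmetric Bianchi~I universes.\\[2ex]
\underline{Key words}: {\em mathematical cosmology, singularities,
thermodynamics, apparent horizon}
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
\noindent A homogeneous and isotropic universe can end badly in many ways. It
may collapse to a big crunch, be torn apart in a big or little rip
\cite{caldwell,frampton}, or meet a divergent pressure at finite density
\cite{barrow}; see \cite{not} for a classification. These fates have little in
common dynamically, so it is natural to look for a principle that tells them
from regular evolution.

Pav\'on and Zimdahl \cite{pz} proposed a thermodynamic one. They examined a
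radiation crunch, a sudden singularity and a little rip, and found that none
of them tends to equilibrium. They suggested that this holds for all future
singularities of Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universes,
and left open whether counterexamples exist.

Let us recall their setting. The system consists of the apparent horizon and
the fluid inside it. In units $\hbar=c=k_B=1$, the horizon has radius and
entropy \cite{bak-rey}
\be
r=\frac{1}{\sqrt{H^{2}+k/a^{2}}}\,,\qquad S_h=\alpha r^{2}\,,\qquad
\alpha=\frac{\pi}{G}\,,
\label{radius}
\ee
where $a$ is the scale factor, $H=\dot a/a$ and $k=0,\pm1$. The entropy of a
fluid with density $\rho$, pressure $p=w\rho$ and temperature $T>0$ follows
from Gibbs' equation,
\be
T\,dS_f=d(\rho V)+p\,dV\,,\qquad V=\frac{4\pi}{3}r^{3}\,.
\label{gibbs}
\ee
The universe {\em approaches equilibrium} if, in its last stage, the total
entropy $S=S_h+S_f$ does not decrease in time and is concave in $a$:
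\be
H S'\geq0\,,\qquad S''<0\,.
\label{E}
\ee
A prime means $d/da$. The first inequality is the generalized second law. (The
second is called convexity in \cite{pz}.)

Earlier results concern particular models or assume more. Radicella and Pav\'on
\cite{nd} showed that a constant $w$ in $(-1,-2/3)$ satisfies (\ref{E}) at late
times, while a constant phantom $w$ does not. Tamayo \cite{tamayo} observed
that a divergent dark energy pressure makes $S'$ and $S''$ diverge in a flat
universe whose fluid is at the horizon temperature. Cruz {\it et al.}
\cite{cruz} tested the second law at constant-$w$ big rips for power-law
horizon entropies, and Brevik {\it et al.} \cite{brevik} tested entropy bounds
near model singularities. Carroll and Chatwin-Davies \cite{carroll} derived de
Sitter asymptotics, for FLRW and Bianchi~I spacetimes, from a generalized
entropy that increases to a finite maximum. To our knowledge the conjecture
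itself has remained open.

Here we decide it, with no assumption on the equation of state and without
assuming that $S$ is bounded. We prove that {\em a perfect fluid FLRW universe
that satisfies (\ref{E}) ends in one of the following ways.}
\begin{itemize}
\item[(a)] {\em Regular end.} The scale factor tends to a finite nonzero value
and the curvature converges. Either the metric has a $C^{2}$ extension, or the
universe is future geodesically complete.
\item[(b)] {\em Eternal acceleration.} The scale factor diverges, the curvature
is bounded, the universe is future complete, and every limit point of $w$ lies
in $[-1,-2/3]$.
\item[(c)] {\em Coasting crunch.} $a\to0$, $\rho a^{2}$ has a finite positive
limit, $w\to-1/3$ and $S_f/S_h\to\infty$.
\item[(d)] {\em Critical phantom end.} At a finite time $a$ and $\rho$ reach
finite positive values, with $w<-1$ and $S_f/S_h\to-2/3$.
\end{itemize}
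Case (c) is always singular and case (d) can be. We give explicit singular
solutions of both kinds. Completeness refers throughout to causal geodesics.

Section \ref{general} collects the relations we need. Sections
\ref{expanding}--\ref{phantom} prove the classification. We then allow for
dissipation (section \ref{dissipative}), other horizon entropies (section
\ref{entropies}) and anisotropy (section \ref{anisotropic}). Section
\ref{final} discusses the scope of the results.

\section{General relations}\label{general}
\noindent The last stage is an interval $t_0\leq t<t_s\leq\infty$ on which
$a(t)$ is smooth and $\rho>0$. Whenever $a$ is used as the variable, $H\neq0$.
A subscript $s$ denotes the limit $t\to t_s$. Einstein's equations give
\be
\frac{3}{r^{2}}=8\pi G\rho\,,\qquad
\epsilon\equiv\frac{a r'}{r}=\frac32(1+w)\,.
\label{friedmann}
\ee
Differentiating $\dot a^{2}+k=a^{2}/r^{2}$ we get
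\be
\frac{\ddot a}{a}=\frac{1-\epsilon}{r^{2}}\,.
\label{acc}
\ee
In a comoving orthonormal frame the independent components of the Riemann
tensor are $1/r^{2}$ and $\ddot a/a$. The Kretschmann scalar is
$12[r^{-4}+(\ddot a/a)^{2}]$.

For a perfect fluid, $a\rho'=-3(\rho+p)$ and $T'/T=p'/(\rho+p)$ \cite{pz}.
Hence $\sigma=(\rho+p)/T$ is proportional to $a^{-3}$, and (\ref{gibbs}) reads
$dS_f=\sigma(dV-3V\,da/a)=d(\sigma V)$. We take $S_f=\sigma V$, so that
\be
S=\alpha r^{2}+\beta\,\frac{r^{3}}{a^{3}}\,,\qquad
\beta=\frac{4\pi}{3}\sigma a^{3}=\mbox{const}\,.
\label{S}
\ee
This form was used for dust in \cite{nd}. The constant $\beta$ has the sign of
$\rho+p$, and its magnitude fixes the normalization of $T$. We may assume
$\beta\neq0$, since $\rho+p\equiv0$ gives a constant $S$. Differentiation
yields the basic identity
\be
aS'=D\,\epsilon-3S_f\,,\qquad D\equiv2S_h+3S_f\,.
\label{key}
\ee

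Three consequences will be used repeatedly. First, (\ref{E}) makes $|S'|$
decrease in time, both in expansion and in collapse. Therefore $S'$ has a
finite limit, and so does $S$ if $a_s<\infty$. If $a_s=\infty$, concavity gives
\be
S=O(a)\,,\qquad (a-a_0)S'\leq S-S_0\,,\qquad
\frac a2\,S'(a)\leq S(a)-S(a/2)\,.
\label{concave}
\ee
The last inequality shows that $aS'\to0$ when $S$ is bounded.

Second, along a causal geodesic with affine parameter $\ell$ one has
$(dt/d\ell)^{2}=C_1+C_2/a^{2}$, with constants $C_1,C_2\geq0$. So the universe
is future complete if $t_s=\infty$ and $a$ is bounded away from zero.

Third, suppose that $a$ and $r$ have finite positive limits and that
$D_s\neq0$. Then $\epsilon$ converges by (\ref{key}), and so do $\dot a$ and
$\ddot a$. If $t_s<\infty$, continuing $a(t)$ by its quadratic Taylor
polynomial gives a $C^{2}$ extension. If $t_s=\infty$ the universe is complete.
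Thus the end is regular.

\section{Expanding scenario}\label{expanding}
\noindent Let $\beta>0$ and $H>0$. Here and in the next section the sign of
$\rho+p$ is not used. The arguments therefore also cover any mixture of
adiabatic components with positive total entropy density.

Equation (\ref{key}) gives
\be
\epsilon=\frac{aS'+3S_f}{2S_h+3S_f}>0\,.
\label{eps}
\ee
Hence $r$ increases and $\rho$ is bounded. If $a_s<\infty$, then $S$ is bounded
and so is $r$. Since $D_s>0$, the end is regular.

If $a_s=\infty$, then $H$ is bounded by (\ref{radius}), so $t_s=\infty$ and the
universe is complete. From $\alpha r^{2}<S=O(a)$ we obtain
\be
\frac{S_f}{S_h}=\frac{\beta r}{\alpha a^{3}}=O(a^{-5/2})\,.
\ee
By (\ref{concave}), $\limsup aS'/S\leq1$. Inserting both facts in (\ref{eps})
we find
\be
\limsup\epsilon\leq\frac12\,,\qquad\mbox{that is,}\qquad
\limsup w\leq-\frac23\,.
\ee
Together with $\epsilon>0$ and (\ref{acc}), this bounds the curvature and gives
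case (b). If $S$ is bounded, then $r$ converges and $\epsilon\to0$, so the
expansion tends to de Sitter's, in agreement with \cite{carroll}.

Neither conclusion can be improved. The constant-$w$ models of \cite{nd} fill
the interval $(-1,-2/3)$. As for regularity, take $k=0$ and define $r(a)$ from
(\ref{S}) with $S=S_s-(a_s-a)^{3/2}$. Then (\ref{E}) holds, but $r''$ and
$\ddot H$ diverge, so $a(t)$ has no $C^{3}$ extension.

Thus {\em an expanding universe with positive fluid entropy that approaches
equilibrium has bounded curvature. It is either future complete or
$C^{2}$-extendible.}

\section{Big crunch singularity}\label{bigcrunch}
\noindent Let $\beta>0$ and $H<0$. The second law now requires $S'\leq0$, and
$S$ tends to a finite $S_s>0$. For fixed $a$, the right-hand side of (\ref{S})
increases from $0$ to $\infty$ with $r$, and its inverse is jointly continuous
in $S$ and $a$. Hence, if $a_s>0$, the radius has a finite positive limit and
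the end is regular.

Suppose that $a_s=0$. Since $\beta(r/a)^{3}<S_s$, we have $r\to0$. Therefore
$S_h\to0$ and $S_f\to S_s$, so $r/a$ has a finite positive limit. Moreover
$aS'\to0$, and (\ref{key}) gives $\epsilon\to1$. This is case (c). The
Kretschmann scalar diverges as $a^{-4}$.

This case does occur. For constants $\Lambda>0$ and $B>1$ take
\be
8\pi G\rho=\Lambda+\frac{3B^{2}}{a^{2}}\,,\qquad
p=-\frac{\rho}{3}-\frac{\Lambda}{12\pi G}\,.
\ee
The fluid obeys the dominant energy condition and has $\rho+p>0$. Since
$\dot a^{2}=B^{2}-k+\Lambda a^{2}/3$, the contracting solution reaches $a=0$ in
a finite time for every $k$. Its entropy is
\be
S=\frac{\alpha a^{2}}{B^{2}+\Lambda a^{2}/3}
+\frac{\beta}{(B^{2}+\Lambda a^{2}/3)^{3/2}}
=\frac{\beta}{B^{3}}
-\frac{\beta\Lambda-2\alpha B^{3}}{2B^{5}}\,a^{2}+O(a^{4})\,.
\ee
For $\beta\Lambda>2\alpha B^{3}$, condition (\ref{E}) holds near the crunch.
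Indeed $S$ rises to a smooth maximum, with $S'=0$ and $S''<0$, exactly at the
singularity.

We note that \cite{pz} reads $S'>0$ as the second law in collapse too, although
it then means that $S$ decreases in time. Keeping that sign would not save the
conjecture. For constant $w\in(-1/3,-1/9)$ the term
$S_f\propto a^{3(1+3w)/2}$ dominates $S_h\propto a^{3(1+w)}$, and gives $S'>0$
and $S''<0$ near $a=0$.

Thus {\em a collapse with positive fluid entropy can approach equilibrium and a
singularity together, but only as a coasting crunch.}

\section{Phantom scenario}\label{phantom}
\noindent It remains to treat $\rho+p<0$, for which $\beta<0$ and $\epsilon<0$.

In expansion $r$ decreases to some $r_s\geq0$. If $r_s=0$, then
$S_f/S_h=\beta r/(\alpha a^{3})\to0$. So $S$ is eventually positive and tends
to zero, against the second law. Hence $r_s>0$, which excludes every big or
little rip. If $a_s=\infty$, then $S_f\to0$ and $S$ is bounded. It follows that
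$aS'\to0$ and $\epsilon\to0$. As $H$ is bounded, $t_s=\infty$, and we are in
case (b).

In collapse $r$ increases in time. Equation (\ref{key}) gives
$D\epsilon=aS'+3S_f<0$, so $D>0$. This says that $3|\beta|r<2\alpha a^{3}$,
which bounds $r$ from above and $a$ away from zero.

In all the remaining cases, then, $a$ and $r$ have finite positive limits. The
end is regular unless $D_s=0$, i.e., unless $S_f/S_h\to-2/3$. The time $t_s$ is
finite, because $\dot a$ is bounded while $\ddot a>a/r^{2}$ is bounded below by
a positive constant. This gives case (d) and completes the classification.

To see that (d) can be singular, consider the flat expanding universe with
\be
r=r_s(1+\sqrt u)\,,\qquad u=\ln\frac{a_s}{a}\,,\qquad
\beta=-\frac{2\alpha a_s^{3}}{3r_s}\,.
\ee
Here $\epsilon=-1/[2\sqrt u\,(1+\sqrt u)]$, so $p\to-\infty$ at finite density.
Since $\rho$ is monotonic, $p$ is a function of $\rho$. The temperature
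$(\rho+p)/\sigma$ is positive. The entropy is
\be
\frac{S}{\alpha r_s^{2}}=(1+\sqrt u)^{2}-\frac23(1+\sqrt u)^{3}e^{3u}
=\frac13-3u-\frac{20}{3}u^{3/2}+O(u^{2})\,.
\ee
This expansion, like the similar ones below, is the Taylor expansion of a
smooth function of a fractional power, and may be differentiated term by term.
We find $S'\to3\alpha r_s^{2}/a_s>0$ and $S''\to-\infty$, so (\ref{E}) holds.

Thus {\em a phantom universe that approaches equilibrium never rips, but it can
meet a sudden singularity at $S_f=-2S_h/3$.}

\section{Dissipative scenario}\label{dissipative}
\noindent Both counterexamples violate
\be
0<S_f\leq\lambda S_h\,,
\label{bound}
\ee
whatever the constant $\lambda$. For $\lambda=1$ this is the holographic bound
on the apparent horizon \cite{bak-rey,bousso}. We now impose (\ref{bound}) and
allow arbitrary matter, with entropy density $\sigma$ and $S_f=\sigma V$.
Equation (\ref{S}) still holds, but $\beta$ is no longer constant. The local
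second law says that it does not decrease in time. In (\ref{friedmann}), $w$
refers to the total pressure.

Assume at first only that $\dot S\geq0$, and let $H$ change sign freely. Then
$(1+\lambda)S_h\geq S\geq S_0$, so $r\geq r_{\min}>0$. Next, (\ref{bound})
gives
\be
\lambda\alpha a^{3}\geq\beta r\geq\beta_0\,r_{\min}\,.
\label{amin}
\ee
Hence $\rho$, $1/a$ and $H$ are bounded. If $t_s=\infty$ the universe is
complete. If $t_s<\infty$, then $a$ has a finite positive limit. So does
$\beta$, which is monotonic and bounded by (\ref{amin}). As $S$ is monotonic,
(\ref{S}) shows that $r$ has a limit in $(0,\infty]$. Then $H^{2}$ converges,
and by continuity so does $H$. The metric therefore has a $C^{1}$ extension.

Now assume (\ref{E}) as well, with $t_s<\infty$. Then $r_s$ is finite and
(\ref{key}) becomes
\be
aS'=D\,\epsilon-3S_f+S_f\,\frac{a\beta'}{\beta}\,.
\ee
So the curvature is unbounded if and only if the entropy production $\beta'$ is.

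We can say more for a bulk viscous fluid with conserved particle density
$n\propto a^{-3}$. Let $\sigma(\rho,n)$ be smooth near the final state, with
$T\,d\sigma=d\rho-\mu\,dn$ and $T>0$. Using $a\rho'=-2\epsilon\rho$ and
$\rho V=S_h/(2\pi r)$, we obtain
\be
aS'=D\left(1-\frac{T_*}{T}\right)\epsilon+\frac{3\mu nV}{T}\,,\qquad
T_*=\frac{1}{2\pi r}\,\frac{2S_h}{2S_h+3S_f}\,.
\label{Tstar}
\ee
Hence $\epsilon$ converges, and the end is regular, unless $T=T_*$ in the
limit. Note that $T_*$ lies below the horizon temperature $1/(2\pi r)$
\cite{cai}.

The exception is real. Take a state with $T=T_*$, $\mu>0$ and heat capacity
$c_v=(\partial\rho/\partial T)_n>0$. Such states exist, for a macroscopic
horizon, in a cold gas of massive fermions, whose temperature at fixed $\rho$
falls continuously to zero as $n$ grows. Regard $S$ as a function of $r$ and
$a$. Then $r\partial_rS=D-2\rho V/T$ vanishes at this state, and there
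\be
r^{2}\partial_r^{2}S=4S_h+9S_f-\frac{8\rho V}{T}-\frac{4\rho^{2}V}{c_vT^{2}}
=-4S_h-3S_f-\frac{4\rho^{2}V}{c_vT^{2}}\equiv-2C<0\,.
\ee
Let a flat universe expand to this state along $r=r_s(1+u^{3/4})$, with
$u=\ln(a_s/a)$. Its entropy is
\be
S=S_s-\left(\frac{3\mu nV}{T}\right)_{\!s}u-Cu^{3/2}+O(u^{7/4})\,,
\ee
so (\ref{E}) holds, whereas $\epsilon\to-\infty$. The viscous pressure $\Pi$
required by this history tends to $-\infty$. The local entropy production
$-3H\Pi/T$ is therefore positive, as it must be.

Thus {\em under the holographic bound, the second law alone excludes the crunch
and every divergence of the density, for any matter. With concavity added, a
viscous fluid that ends in a regular thermodynamic state can be singular at a
finite time only at the temperature $T_*$.}

\section{Generalized entropy scenario}\label{entropies}
\noindent We return to adiabatic expansion with $\beta>0$, and replace
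$\alpha r^{2}$ by any smooth $h(r)$ with $h_r\equiv dh/dr>0$. No field equation
is imposed, so every expansion history is admitted. The definition of
$\epsilon$ and Eq.~(\ref{acc}) are purely geometric, and (\ref{eps}) becomes
\be
\epsilon=\frac{aS'+3S_f}{rh_r+3S_f}>0\,.
\label{epsh}
\ee
Again $r$ increases. If $a_s<\infty$, then $S_f\leq S_s-h(r_0)$ bounds $r$, and
the end is regular. If $a_s=\infty$, then $H$ is bounded and the universe is
complete.

It remains to decide whether the curvature, or equivalently $\epsilon/r^{2}$,
stays bounded as $a\to\infty$. By (\ref{concave}),
$aS'\leq C(1+|h|+S_f)$ for some constant $C$. Hence
$\epsilon\leq C(1+|h|)/(rh_r)+C/3+1$, and it suffices that
\be
\limsup_{r\to\infty}\,\frac{1+|h|}{r^{3}h_r}<\infty\,.
\label{crit}
\ee

Suppose, conversely, that (\ref{crit}) fails. For fixed $\bar r$, the ratio
$[h(r)-h(\bar r)]/(1+|h(r)|)$ has a positive limit as $r\to\infty$. We can
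therefore choose increasing radii $r_j\to\infty$ such that
\be
\frac{\Delta_j}{r_j^{3}h_r(r_j)}\to\infty\,,\qquad
\Delta_j=h(r_j)-h(r_{j-1})\,.
\ee
Next choose $a_j\to\infty$ inductively, so fast that
$F_j=\beta r_j^{3}/a_j^{3}$ is smaller than both $r_jh_r(r_j)$ and
$\Delta_{j+1}/2$. The values $S_j=h(r_j)+F_j$ then obey
$S_j-S_{j-1}>\Delta_j/2$. By taking each $a_j$ larger still, we make the slopes
$m_j=(S_j-S_{j-1})/(a_j-a_{j-1})$ strictly decreasing.

There is a smooth increasing $S(a)$ through the points $(a_j,S_j)$ with
$S''<0$ and $S'(a_j)\geq m_j/2$. Indeed, each $S'(a_j)$ may be prescribed
anywhere in $(m_{j+1},m_j)$. Solving $h(r)+\beta r^{3}/a^{3}=S(a)$ for $r$
defines a flat universe that satisfies (\ref{E}). By (\ref{epsh}),
\be
\frac{\epsilon(a_j)}{r_j^{2}}\geq\frac{a_jm_j}{8r_j^{3}h_r(r_j)}
\geq\frac{\Delta_j}{16\,r_j^{3}h_r(r_j)}\to\infty\,.
\ee

Thus {\em no increasing $h$ lets such a universe reach a singularity at a
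finite time while approaching equilibrium. The curvature of all of them stays
bounded forever if and only if (\ref{crit}) holds.} The criterion is met by
power-law (Tsallis and Barrow), R\'enyi and Kaniadakis entropies. It fails for
the saturating entropy $h\propto1-e^{-\gamma r^{2}}$, $\gamma>0$, considered in
\cite{cruz}.

\section{Anisotropic scenario}\label{anisotropic}
\noindent We finally drop isotropy, and take Einstein gravity with the metric
\be
ds^{2}=-dt^{2}+a_\perp^{2}(dx_1^{2}+dx_2^{2})+a_\parallel^{2}dx_3^{2}\,.
\ee
The source is a comoving perfect fluid with $\sigma\propto a^{-3}$ and
$\sigma>0$, where $a^{3}=a_\perp^{2}a_\parallel$. Write
$\dot a_\perp/a_\perp=b$ and $\dot a_\parallel/a_\parallel=b+c$, so that
$H=b+c/3$. Isotropy of the pressure gives $c\propto a^{-3}$.

The apparent horizon is no longer round, and we must first construct it. A
closed surface in a Euclidean slice $t=\mbox{const}$ has vanishing ingoing null
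expansion when its principal curvatures satisfy
\be
\kappa_1+\kappa_2=f\equiv2b+c\sin^{2}\theta\,.
\label{mots}
\ee
Here $\theta$ is the angle between the normal and the axis, and $f$ is the
trace along the surface of the extrinsic curvature of the slice. We assume
$b>0$ and $2b+c>0$, which says that $f>0$ in every direction. (Rotational
surfaces of prescribed mean curvature are studied in \cite{bueno}. For other
marginal surfaces in this metric see \cite{senovilla}.)

On a surface of revolution let $\varrho$ be the distance to the axis and
$y=\sin\theta$. Then $\kappa_1=y_\varrho$ and $\kappa_2=y/\varrho$, and
(\ref{mots}) is a Riccati equation. Its solution regular on the axis is
\be
y=\frac{2b}{\omega}\,\frac{J_1(\omega\varrho)}{J_0(\omega\varrho)}\,,\qquad
\omega^{2}=2bc\,,
\ee
which is real and analytic in $(b,c)$ for either sign of $c$. We have
$y_\varrho>0$, since at a first zero the equation would give
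$y_{\varrho\varrho}=y/\varrho^{2}>0$. Also $y$ reaches $1$, since a limit
$y_\infty\leq1$ would force $y_\varrho\to2b+cy_\infty^{2}>0$. Reflection in the
equator $y=1$ yields a smooth convex sphere, which is our horizon. Its area and
volume are
\be
{\cal A}=2\pi\int_0^{\pi}\frac{\sin\theta\,d\theta}{\kappa_1\kappa_2}\,,\qquad
V=\pi\int_0^{\pi}\frac{\sin^{3}\theta\,d\theta}{\kappa_1\kappa_2^{2}}\,,
\label{AV}
\ee
and $S={\cal A}/4G+\sigma V$. For $c=0$ this reduces to (\ref{S}).

We now show that $\partial_bS<0$ at fixed $c$ and $a$. Use $y$ as the variable
and put $q=\kappa_2/\kappa_1$. Then $y\,\partial_y\kappa_2=\kappa_2(1-q)$. The
quantities $d=\kappa_1-\kappa_2$ and $\psi=\partial_b\kappa_2$ satisfy
\be
y\,\partial_yd+2q\,d=2cy^{2}\,,\qquad
y\,\partial_y\psi=(1-2q-q^{2})\psi+2q^{2}\,,
\ee
with $d=0$ and $\psi=1$ at $y=0$. By the first equation, $d$ has the sign of
$c$. By the second, $\psi>0$, because its right-hand side is positive at
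$\psi=0$. If $c<0$, then $q\geq1$ and the right-hand side at $\psi=2$ is
$2-4q<0$, so that $\psi<2$. Since $\partial_b\kappa_1=2-\psi$,
\be
\partial_b(\kappa_1\kappa_2)=\kappa_1\psi+\kappa_2(2-\psi)=2\kappa_2+\psi d>0\,.
\ee
The middle form gives the sign for $c<0$ and the last form for $c\geq0$. Both
integrands in (\ref{AV}) therefore have negative $b$-derivatives, as claimed.

Next we need the limiting values of $S$. Under a common rescaling of $b$ and
$c$, the area and volume are homogeneous of degrees $-2$ and $-3$. So $S\to0$
if $b\to\infty$ with $c$ and $\sigma$ bounded. On the other hand,
$\kappa_1\kappa_2\leq f^{2}/4$, and $f$ has average $2H$ over all directions.
With Jensen's inequality this gives
\be
{\cal A}\geq4\int\frac{d\Omega}{f^{2}}\geq\frac{4\pi}{H^{2}}\,.
\label{lower}
\ee
The integral diverges when $b\to0$ or $2b+c\to0$, and so then does $S$.

Assume (\ref{E}). As $S\geq S_0>0$, the rates $b$ and $H$ are bounded above. If
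$a_s<\infty$, then $S$ is bounded, so $b$ stays in a compact part of its
allowed range. Since $S$ converges and is strictly monotonic in $b$, the rate
$b$ converges. Since $S'$ converges and $\partial_bS\neq0$, so does $b'$.
Moreover $H_s>0$, so $t_s$ is finite. Both scale factors then have $C^{2}$
extensions.

If $a_s=\infty$, then $t_s=\infty$. Equations (\ref{concave}) and (\ref{lower})
give $H^{-2}=O(a)$, whence $\delta\equiv c/H=O(a^{-5/2})$. By homogeneity,
\be
S=\alpha H^{-2}\Phi(\delta)+\beta(aH)^{-3}\Psi(\delta)\,,
\ee
with $\Phi,\Psi$ smooth and $\Phi(0)=\Psi(0)=1$. The second term is
$O(a^{-5/2})$ times the first. Setting $\epsilon=-aH'/H$ and using
$a\delta'=(\epsilon-3)\delta$, we get
\be
\frac{aS'}{S}=[2+o(1)]\,\epsilon+o(1)\,.
\ee
By (\ref{concave}), the limit points of $\epsilon$ lie in $[0,1/2]$. So $H$,
$\dot H$, $c$ and $\dot c$ are bounded, and with them the curvature. Both scale
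factors eventually increase, so $dt/d\ell$ is bounded along causal geodesics.

Thus {\em such a universe, if it approaches equilibrium, is either
$C^{2}$-extendible, or future complete with bounded curvature. In the latter
case it isotropizes at least as fast as $c/H=O(a^{-5/2})$.}

\section{Concluding remarks}\label{final}
\noindent For a perfect fluid, the approach to equilibrium excludes future
curvature singularities unless $S_f/S_h$ tends to $+\infty$ or to $-2/3$, and
both exceptions are realized. In particular, the conjecture of \cite{pz} holds
whenever $0<S_f\leq S_h$. A $C^{2}$-inextendible universe of that kind which
approaches equilibrium is future geodesically complete.

Three objections suggest themselves: $(i)$ concavity depends on the variable
chosen; $(ii)$ the horizon entropy may depend on more than the radius; $(iii)$
the counterexamples are exotic.

Concerning $(i)$, in an expanding universe an increasing entropy that is
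concave in $\ln a$ is also concave in $a$, so nothing changes. Cosmic time adds
one exception at finite $t_s$. For a perfect fluid obeying (\ref{bound}), with
$\dot S\geq0$ and $\ddot S<0$, section \ref{dissipative} shows that $a$ and $H$
converge, and $r_s$ is finite because $S$ is bounded. Then $S'=\dot S/(aH)$
converges and the end is regular, unless $H\to0$, which requires $k=+1$. A
closed version of the big brake \cite{gorini} realizes this. For
$a=a_s-(t_s-t)^{7/4}$, in suitable units,
\be
S=S_s-\frac{49}{32}D_s\,(t_s-t)^{3/2}+O\big((t_s-t)^{7/4}\big)\,,
\ee
so $\dot S>0$ and $\ddot S<0$ while $\ddot a\to-\infty$.

Objection $(ii)$ marks a true limit. In $R^{3}$ gravity the flat vacuum
Friedmann equation is $9H^{2}=R-18H\dot R/R$. It has the known big rip solution
$a\propto(t_s-t)^{-10}$ \cite{carloni}. The Wald entropy \cite{wald} of its
horizon is proportional to $R^{2}/H^{2}\propto a^{1/5}$, which is increasing
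and concave.

As for $(iii)$, the classification shows that perfect fluid counterexamples
have to be exotic: they need a fluid entropy that is negative or that exceeds
the holographic bound. The viscous one has an ordinary equation of state, but
needs a divergent viscosity at exactly $T=T_*$.

Finally, the implication runs one way only. A flat expanding dust universe has
no future singularity and yet violates (\ref{E}) \cite{nd}. Nor have we treated
Bianchi~I universes with three distinct expansion rates, for which we have no
proof that the horizon area is monotonic in $H$.

\end{document}
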